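\documentclass[a4paper,fleqn,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ee}{\mathbb E}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cb}{\mathcal B}
\newcommand{\cw}{\mathcal W}
\newcommand{\cj}{\mathcal J}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\0}{\boldsymbol 0}
\newcommand{\1}{\boldsymbol 1}
\newcommand{\hr}{\hat\rho}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Polling systems with one limited queue]{Polling systems with one limited queue and multi-type branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

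\begin{abstract}
This paper deals with a cyclic polling system with Poisson arrivals, in which one queue receives $k$-limited service and each of the other $N\ge1$ queues is gated or exhaustive. Service and switch-over times have arbitrary distributions with finite means. Finding the joint queue-length distribution has been an open problem even for one gated and one 1-limited queue.

We determine this distribution for all $N$ and $k$, throughout the stability region. The boundary probabilities are ratios of absolutely convergent infinite determinants with explicit entries, and the generating function is an explicit series in these probabilities. For the gated/1-limited model we also characterize the unknown boundary function by a sequence of real roots, and we obtain both mean waiting times.

The analysis treats the $N$ unrestricted queues as a multi-type branching process with immigration, and the limited queue as a counter attached to it. Iterating the branching mechanism solves the model away from the boundary. What remains is a linear equation with an absolutely summable kernel.
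\end{abstract}

\maketitle

\section{Introduction}
\label{INTRO}

A \emph{polling system} consists of several queues that share one server. The server attends to them in cyclic order and needs a switch-over time to get from one to the next; see \cite{Takagi,BorstBoxma} for theory and applications. The length of a visit is prescribed by the \emph{service discipline}. A \emph{gated} visit is confined to the customers present when it starts, and an \emph{exhaustive} visit lasts until the queue is empty. A \emph{$k$-limited} visit ends after $k$ services, or earlier if the queue empties. The last rule is the natural model for a station that may not monopolize the server.

Most exact results rest on one structural fact. Resing \cite{Resing} showed that under gated and exhaustive service the queue lengths at successive polling instants form a multi-type branching process with immigration. Their stationary transform is then an infinite product, obtained by iterating the branching mechanism. Boxma, Ivanovs, Kosi\'nski and Mandjes \cite{BIKM} developed this link for L\'evy input. They also showed that subcriticality of the branching process can be read off from the input rates, whatever the disciplines.

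A single limited queue destroys this structure, and exact results are then essentially confined to a short list of two-queue models. Two 1-limited queues lead to a singular integral equation or a boundary value problem; see Eisenberg \cite{Eisenberg}, Cohen and Boxma \cite{CohenBoxma}, and Boxma and Groenendijk \cite{BG88}. An exhaustive queue combined with a limited one is easier, because the former is empty once per cycle and only finitely many constants are unknown. Versions of that model are solved in \cite{Groenendijk,Ibe,Ozawa,Lee,Winands}. For other models one resorts to numerical schemes such as \cite{Blanc,Leung}.

Conspicuously absent from the list is the system with one gated and one 1-limited queue. It is the first of the two open problems posed by Boon, Boxma and Winands \cite{BBW}, and we know of no solution since. Its balance equation has the form
\begin{equation}\label{intro}
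zF(s,z)-a(s,z)\,F\big(f(s,z),z\big)=c(s,z)\,F\big(f(s,z),0\big),
\end{equation}
with known $a$, $c$ and $f$. The substitution $s\mapsto f(s,z)$ prevents the usual passage to a boundary value problem. Iteration does not suffice either, since it leaves the whole function $F(\cdot,0)$ undetermined.

In this paper we solve that problem, together with its extension to a $k$-limited queue and any number of gated or exhaustive queues. We apply the branching approach of \cite{Resing,BIKM} to all queues but one. As long as the limited queue is long, the others form a branching process with immigration, and the limited queue merely counts a special kind of offspring. The Green function of this pair can be written down from the iterates of the branching mechanism. Moreover, a large population is very unlikely to produce few special offspring. As a result, the equation for the boundary probabilities has an absolutely summable kernel and can be solved by determinants.

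Several other ingredients are classical. Writing a stationary law as a Green function applied to a boundary source is Keilson's compensation method \cite{Keilson}. Our use of Wiener's lemma follows the proof of the renewal theorem by Erd\H{o}s, Feller and Pollard \cite{EFP}, and the determinants are those of von Koch \cite{Koch}. For chains of M/G/1 type with finitely many phases, boundary probabilities are known to be determined by conditions at finitely many roots; see Gail, Hantler and Taylor \cite{GHT}. Here there are infinitely many phases, and the roots accumulate at the origin.

\subsection*{Contribution}

First, we obtain the stationary joint queue-length distribution at polling instants for every stable system with one $k$-limited queue and $N$ gated or exhaustive queues (Theorem~\ref{thm:main}). Only first moments are assumed. The answer is a ratio of absolutely convergent series; we do not claim a finite closed form. Second, we show that truncating the series gives a geometrically small error. Third, for the gated/1-limited model we find a sequence of real roots, each giving one explicit linear condition on $F(\cdot,0)$. We prove that these conditions determine $F(\cdot,0)$ up to a constant among all functions holomorphic in the unit disc (Theorem~\ref{thm:roots}). Finally, we express both mean waiting times of that model in terms of the solution.

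\subsection*{Organization of the paper}

Section~\ref{MODEL} describes the model and derives its functional equation. Section~\ref{BRANCH} studies the underlying branching process. The general solution is proved in Section~\ref{STEADY}. Section~\ref{GATED} is devoted to the gated/1-limited model and Section~\ref{WAIT} to its waiting times. Section~\ref{DISC} contains concluding remarks, and the Appendix a lemma on infinite determinants.

\subsection*{Notation}

We write $\tilde X(u)=\ee e^{-uX}$. Vectors with $N$ coordinates are bold, with $\bs^{\bx}=\prod_i s_i^{x_i}$ and $|\bx|=\sum_i x_i$. The coefficient of $\bs^{\bx}$ in $g$ is $[\bs^{\bx}]g$. Let $\cb$ be the set of series
\[
g=\sum_{\bx\in\zz_+^N,\ y\in\zz}g_{\bx,y}\,\bs^{\bx}z^y
\quad\text{with}\quad
\|g\|:=\sum_{\bx,y}(1+|\bx|)\,|g_{\bx,y}|<\infty .
\]
This is a Banach algebra, and $\cw$ is the subalgebra of series that do not involve $z$. If $g\in\cb$ has no negative powers of $z$, then $\|g(\cdot,z)\|\le\|g\|$ for each fixed $|z|\le1$. Measures are row vectors, and $\|\cdot\|_1$ is the unweighted $\ell^1$ norm. The letter $C$ denotes finite constants that may change from line to line.

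\section{Model description}
\label{MODEL}

The queues are $Q_0,\ldots,Q_N$, with $N\ge1$. Customers arrive at $Q_i$ according to a Poisson process of rate $\lambda_i>0$. Their service times are distributed as $B_i$, with mean $b_i\in(0,\infty)$. The switch-over time after a visit to $Q_i$ is distributed as $S_i$, with finite mean $d_i$, and $d:=\sum_i d_i>0$. All arrival processes, service times and switch-over times are independent. Queue $Q_0$ is $k$-limited, and each of $Q_1,\ldots,Q_N$ is gated or exhaustive. Put $\rho_i=\lambda_ib_i$, $\rho=\sum_{i=0}^N\rho_i$ and $\hr=\rho-\rho_0$. We assume throughout that
\begin{equation}\label{stab}
\rho+\lambda_0d/k<1 .
\end{equation}

At the $n$th polling instant of $Q_0$, let $Y_n$ be the length of $Q_0$ and $\bX_n$ the vector of the other queue lengths. Then $(\bX_n,Y_n)$ is a Markov chain, whose transition matrix we denote by $P$. By Fricker and Ja\"{\i}bi \cite{FJ}, condition \eqref{stab} is the stability condition of the system, and under it the chain has a stationary distribution $\pi$. The empty state $o=(\0,0)$ can be reached from every state, through a period without arrivals. Hence $\pi$ is unique and $\pi_o>0$. Our aim is to find
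\[
F(\bs,z)=\sum_{\bx,y}\pi_{(\bx,y)}\,\bs^{\bx}z^y .
\]

Let $\phi(\bs,z)=\lambda_0(1-z)+\sum_{i=1}^N\lambda_i(1-s_i)$. The arrivals during a service time and during a switch-over time have generating functions $\beta_i=\tilde B_i(\phi)$ and $\sigma_i=\tilde S_i(\phi)$.

\subsection*{The gated and exhaustive queues}

During a visit to $Q_i$, $i\ge1$, each customer initially present there is replaced by an independent population with generating function $h_i(\bs,z)$. For a gated queue $h_i=\beta_i$. For an exhaustive queue $h_i=\tilde\Theta_i(\phi-\lambda_i(1-s_i))$, where $\Theta_i$ is the busy period of $Q_i$ in isol`ation.

Call the period from the end of a visit to $Q_0$ until the start of the next one a \emph{pass}. Customers who join a queue that has yet to be visited are replaced again in the same pass. Therefore, as in \cite{Resing} and \cite[Theorem 2]{BIKM}, a pass is one step of a branching process. Its offspring functions $\bff=(f_1,\ldots,f_N)$ and its immigration function $w$ are given by
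\begin{align}
f_i(\bs,z)&=h_i\big(s_1,\ldots,s_i,f_{i+1}(\bs,z),\ldots,f_N(\bs,z),z\big),\qquad i=N,\ldots,1,\label{f}\\
w(\bs,z)&=\prod_{i=0}^N\sigma_i\big(s_1,\ldots,s_i,f_{i+1}(\bs,z),\ldots,f_N(\bs,z),z\big).\label{w}
\end{align}

\subsection*{The limited queue}

Consider a visit to $Q_0$ that starts with $y$ customers. Let $V_y(\bs,z)$ be the joint generating function of the arrivals at the other queues during the visit and the length of $Q_0$ at its end. It is obtained by applying the map
\[
g(\bs,z)\mapsto\beta_0(\bs,z)\,\frac{g(\bs,z)-g(\bs,0)}{z}+g(\bs,0)
\]
$k$ times to $z^y$. In particular, $V_0=1$, and $V_y=z^{y-k}\beta_0^k$ for $y\ge k$. Let $\nu_y$ be the mean number of services in the visit.

\subsection*{The functional equation}

The row of $P$ indexed by $(\bx,y)$ has generating function $w\,\bff^{\bx}\,V_y(\bff,z)$. Let $J=\zz_+^N\times\{0,\ldots,k-1\}$ be the \emph{boundary}. For $j=(\bx,y)\in J$ put
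\begin{equation}\label{aq}
a=w\,\beta_0(\bff,z)^k,\qquad c_y=z^k\,w\,V_y(\bff,z)-z^ya,\qquad q_j=\bff^{\bx}c_y .
\end{equation}
Then $\pi=\pi P$ reads
\begin{equation}\label{FE}
z^kF(\bs,z)-a(\bs,z)\,F\big(\bff(\bs,z),z\big)=\sum_{j\in J}\pi_j\,q_j(\bs,z).
\end{equation}
The unknowns on the right are the infinitely many probabilities $\pi_j$, $j\in J$.

\section{Multi-type branching processes with a counter}
\label{BRANCH}

The \emph{free chain} is the Markov chain on $\zz_+^N\times\zz$ in which every visit to $Q_0$ consists of exactly $k$ services, even if the \emph{level} $Y$ thereby becomes negative. Its transition matrix $P^\circ$ has row generating functions $z^{y-k}a\,\bff^{\bx}$. Thus $P^\circ$ and $P$ agree on the rows with $y\ge k$. For $j\in J$, the generating function of $(P-P^\circ)(j,\cdot)$ is $z^{-k}q_j$. The $\bX$-component of the free chain is a branching process with immigration.

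Define the operator $(Ag)(\bs,z)=a(\bs,z)\,g(\bff(\bs,z),z)$, and write $A_z$ for its action on functions of $\bs$ when $z$ is fixed. Let $\bff^{(0)}=\bs$ and $\bff^{(n+1)}=\bff(\bff^{(n)},z)$. Then
\begin{equation}\label{powers}
A^ng=a_n\,g(\bff^{(n)},z),\qquad a_n=\prod_{i=0}^{n-1}a(\bff^{(i)},z).
\end{equation}

The \emph{family} of a customer of $Q_i$, $i\ge1$, consists of that customer and, recursively, of everyone who joins $Q_1,\ldots,Q_N$ while a family member is served. Its total service time is a busy period of an M/G/1 queue with load $\hr<1$, initiated by $B_i$. Let $\xi_i(z)$ be the generating function of the number of arrivals at $Q_0$ during these services. By the busy-period equation, $\xi_i(z)=\tilde B_i(\eta(z))$, where $\eta(z)$ is the solution with non-negative real part of
\[
\eta=\lambda_0(1-z)+\sum_{i=1}^N\lambda_i\big(1-\tilde B_i(\eta)\big).
\]
Splitting a family at the end of the first pass shows that $\bff(\bxi(z),z)=\bxi(z)$. Consequently,
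\begin{equation}\label{Lambda}
\Lambda(z):=a(\bxi(z),z)=\tilde B_0(\eta(z))^k\prod_{i=0}^N\tilde S_i(\eta(z)).
\end{equation}
This generating function counts the arrivals at $Q_0$ during the $k$ services and the switch-overs of one cycle, together with those caused by all families founded in these periods. It does not depend on the disciplines at $Q_1,\ldots,Q_N$. Condition \eqref{stab} says precisely that
\begin{equation}\label{drift}
\Lambda'(1)=\frac{\lambda_0(d+kb_0)}{1-\hr}<k .
\end{equation}

\begin{lem}\label{lem:free}
From every initial state the free chain satisfies $Y_n\to-\infty$ a.s. Started in $o$, it has $Y_n<0$ for all $n\ge1$ with positive probability.
\end{lem}
\begin{proof}
Count all arrivals at $Q_0$ caused by a family in the cycle in which the family is founded. This gives
\[
Y_n\le Y_0+\Xi_0+\sum_{i=1}^n(\Xi_i-k),
\]
where $\Xi_1,\Xi_2,\ldots$ are i.i.d.\ with generating function $\Lambda$. The contribution $\Xi_0$ of the initial customers is finite, and it is zero if $\bX_0=\0$. By \eqref{drift} the sum is a random walk with negative drift, which has both properties.
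\end{proof}

\begin{lem}\label{lem:contract}
For all $\bx\in\zz_+^N$, $g\in\cb$ and $n\ge0$,
\begin{align}
\big\|(\bff^{(n)})^{\bx}-\bxi^{\bx}\big\|&\le C\hr^{\,n}|\bx|,\label{couple}\\
\big\|A^ng-a_n\,g(\bxi(z),z)\big\|&\le C\hr^{\,n}\|g\|,\label{contract}\\
\big\|A^n(A-\Lambda)g\big\|&\le C\hr^{\,n}\|g\|.\label{contract2}
\end{align}
\end{lem}
\begin{proof}
Let $\bZ_n$ be the population in $Q_1,\ldots,Q_N$ that descends from $\bx$ after $n$ passes. Let $M_n$ be the number of arrivals at $Q_0$ caused by these families up to then.

The population that replaces a customer of $Q_i$ during a visit brings a mean amount of work $\hr b_i$ to $Q_1,\ldots,Q_N$ if $Q_i$ is gated. If $Q_i$ is exhaustive, this amount is $b_i(\hr-\rho_i)/(1-\rho_i)\le\hr b_i$. Every customer is replaced at least once per pass. Hence $\ee\,\bb\cdot\bZ_n\le\hr^{\,n}\,\bb\cdot\bx$, where $\bb=(b_1,\ldots,b_N)$.

The pairs $(\bZ_n,M_n)$ and $(\0,M_\infty)$ have generating functions $(\bff^{(n)})^{\bx}$ and $\bxi^{\bx}$, and they coincide when $\bZ_n=\0$. The left side of \eqref{couple} is therefore at most
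\[
\ee\big[2+|\bZ_n|;\ \bZ_n\ne\0\big]\le3\,\ee|\bZ_n|\le C\hr^{\,n}|\bx| .
\]

Next, $\|a_n\|=1+\ee|\bX_n|$ for the free chain started in $o$. This is bounded in $n$, since the immigration has finite mean and $\sum_n\hr^{\,n}<\infty$. Applying \eqref{powers} and \eqref{couple} to each monomial of $g$ gives \eqref{contract}. In particular, $A$ is bounded on $\cb$. Finally, $(A-\Lambda)g$ vanishes at $\bs=\bxi(z)$, so \eqref{contract2} follows from \eqref{contract}.
\end{proof}

Put $E(z)=(z^k-\Lambda(z))/(z-1)$. Since $\Lambda$ has a finite mean, the Taylor coefficients of $E$ are absolutely summable, and $E(1)>0$ by \eqref{drift}. For $|z|=1$, $z\ne1$, we have $\operatorname{Re}\eta(z)>0$, so that $|\Lambda(z)|<1$. Thus $E$ has no zeros on the unit circle. Fix $r_0\in[\hr^{\,1/k},1)$ such that $E$ has no zeros in $r_0<|z|\le1$.

\begin{prop}\label{prop:res}
The series
\[
G=I+\sum_{n\ge1}z^{-kn}A^{n-1}(A-\Lambda)
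\]
converges in operator norm on $\cb$. For fixed $z$ it defines an operator $G_z$ on $\cw$, the convergence being locally uniform in $r_0<|z|\le1$. Moreover,
\begin{itemize}
\item for $r_0<|z|<1$, the operator $z^k-A_z$ has inverse $G_z/(z^k-\Lambda(z))$ on $\cw$;
\item $G_1g=0$ for every $g\in\cw$ with $g(\1)=0$.
\end{itemize}
\end{prop}
\begin{proof}
Convergence follows from \eqref{contract2}; for fixed $z$, apply it to $g\in\cw$ and then evaluate at $z$. The products $(z^k-A_z)G_z$ and $G_z(z^k-A_z)$ both telescope to $z^k-\Lambda(z)$. At $z=1$ the partial sums of $G_1g$ are $A_1^ng$. These tend to $0$ by \eqref{contract}, because $\bxi(1)=\1$.
\end{proof}

\section{Steady-state distribution at polling instants}
\label{STEADY}

For $j\in J$ and $r_0<|z|<1$, let $R_j(\cdot,z)=(z^k-A_z)^{-1}q_j(\cdot,z)$. Written out,
\begin{equation}\label{R}
R_j=\frac{1}{z^k-\Lambda(z)}\sum_{n\ge0}\frac{t_{j,n}-\Lambda(z)\,t_{j,n-1}}{z^{kn}},
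\end{equation}
where $t_{j,n}=a_n\,q_j(\bff^{(n)},z)$ and $t_{j,-1}=0$. This is a holomorphic $\cw$-valued function of $z$. Fix $r\in(r_0,1)$ and define a matrix on $J\times J$ by
\begin{equation}\label{K}
K(j,j')=\frac1{2\pi\mathrm i}\oint_{|z|=r}[\bs^{\bx'}]R_j(\bs,z)\,\frac{dz}{z^{y'+1}},\qquad j'=(\bx',y').
\end{equation}
It does not depend on $r$. Put $\theta=\max_if_i(\1,r)$. Every service brings an arrival at $Q_0$ with positive probability, so $\theta<1$.

\begin{lem}\label{lem:rows}
For $j=(\bx,y)\in J$,
\[
\sum_{j'\in J}(1+|\bx'|)\,|K(j,j')|\le C(1+|\bx|)\,\theta^{|\bx|}.
\]
\end{lem}
\begin{proof}
For $|z|\le r$, the coefficients of $\bff(\cdot,z)^{\bx}$ are dominated by those of $\bff(\cdot,r)^{\bx}$. The norm of the latter is its value at $\1$ plus the sum of its partial derivatives there. Hence
\begin{equation}\label{small}
\|\bff(\cdot,z)^{\bx}\|\le C(1+|\bx|)\,\theta^{|\bx|},\qquad|z|\le r .
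\end{equation}
The functions $c_0,\ldots,c_{k-1}$ belong to $\cb$, and $(z^k-A_z)^{-1}$ is bounded on $|z|=r$ by Proposition~\ref{prop:res}. The claim now follows from \eqref{K}.
\end{proof}

We shall see that the boundary probabilities form a fixed vector of $K$. The matrix $K$ need not be non-negative, so uniqueness of such a vector requires proof. This is the central step. Let $\ell$ be the space of complex vectors $v$ on $J$ with $\sum_j(1+|\bx|)|v_j|<\infty$.

\begin{prop}\label{prop:unique}
Let $v\in\ell$ satisfy $v_o=0$ and $v_j=(vK)_j$ for all $j\ne o$. Then $v=0$.
\end{prop}
\begin{proof}
Write $vK=v-\gamma\delta_o$, where $\gamma$ is a number. Since $\|q_j\|\le C(1+|\bx|)$, the series $q=\sum_jv_jq_j$ converges in $\cb$, and $q(\1,1)=0$. Put $U=\sum_jv_jR_j$, and let $u(\bx,y)$, $y\in\zz$, be its Laurent coefficients in $r_0<|z|<1$. Then
\begin{equation}\label{laurent}
\sum_{\bx,y}|u(\bx,y)|\,r^y<\infty,\qquad u|_J=v-\gamma\delta_o .
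\end{equation}
In terms of coefficients, the identity $U=z^{-k}AU+z^{-k}q$ reads $u=uP^\circ+v(P-P^\circ)$. By \eqref{laurent}, this is
\begin{equation}\label{balance}
u=u|_{J^c}P^\circ+u|_JP+\gamma\,(P-P^\circ)(o,\cdot).
\end{equation}

\emph{Negative levels.} Let $u_-$ and $P^\circ_-$ be the restrictions of $u$ and $P^\circ$ to the levels $y<0$. By \eqref{laurent}, $u_-$ is summable. A negative level cannot be reached under $P$, nor in one step of $P^\circ$ from a level $y\ge k$. Hence
\[
u_-=u_-P^\circ_--\gamma\,P^\circ(o,\cdot)|_{y<0}.
\]
Let $\chi(i)$ be the probability that the free chain started in $i$ stays at negative levels forever. Then $\chi$ is bounded and $P^\circ_-\chi=\chi$. Multiplying the last display by $\chi$ and using the second assertion of Lemma~\ref{lem:free}, we find $\gamma=0$.

It follows that $u_-=u_-(P^\circ_-)^n$ for all $n$. The entries of $(P^\circ_-)^n$ tend to $0$, because $Y_n\to-\infty$. By dominated convergence, $u_-=0$. Thus $u$ lives on the levels $y\ge0$, and
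\begin{equation}\label{invariant}
u=uP,\qquad u|_J=v .
\end{equation}

\emph{High levels.} By Proposition~\ref{prop:res}, $(z-1)U=Gq/E$. The right side is continuous on $r_0<|z|\le1$, so its Laurent coefficients equal its Fourier coefficients on the unit circle. Wiener's lemma states that the reciprocal of a nowhere vanishing, absolutely convergent Fourier series is again absolutely convergent. Hence $1/E\in\cb$, and so $Gq/E\in\cb$.

The differences $u(\cdot,y-1)-u(\cdot,y)$ are therefore absolutely summable in $\cw$. Their sum is $G_1q(\cdot,1)/E(1)$, which is zero by Proposition~\ref{prop:res}. Since $u(\cdot,y)=0$ for $y<0$, we conclude that
\begin{equation}\label{decay}
\|u(\cdot,y)\|_1\to0\qquad\text{as }y\to\infty .
\end{equation}

\emph{The boundary.} For $L\ge2k$, let $M$ be the set of states with $k\le y\le L$. The level drops by at most $k$ per step, so in block notation \eqref{invariant} gives
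\[
v=vP_{JJ}+u_MP_{MJ},\qquad u_M=u_MP_{MM}+vP_{JM}+e_L .
\]
Here $e_L$ comes from the levels $L+1,\ldots,L+k$, and $\|e_L\|_1\to0$ by \eqref{decay}.

Outside $J$ the chain moves like the free chain, so by Lemma~\ref{lem:free} it enters $J$ a.s. As $u_M$ is summable, $\|u_MP_{MM}^n\|_1\to0$. Iterating the second equation and substituting in the first, we obtain
\[
\|v-v\hat P_L\|_1\le\|e_L\|_1,\qquad\hat P_L:=P_{JJ}+P_{JM}\sum_{n\ge0}P_{MM}^nP_{MJ},
\]
because $\sum_nP_{MM}^nP_{MJ}$ is substochastic.

As $L\to\infty$, the matrix $\hat P_L$ increases to the stochastic matrix $\hat P$ of the chain observed on $J$. Hence $v=v\hat P$. The vector of absolute values satisfies $|v|\le|v|\hat P$. Both sides have the same finite mass, so $|v|=|v|\hat P$. Since $v_o=0$ and $o$ can be reached from every state, $v=0$.
\end{proof}

For ordered lists $I,I'$ of equal length, let $K[I;I']$ be the determinant of the submatrix of $K$ with rows $I$ and columns $I'$. The empty determinant is $1$. Define
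\begin{equation}\label{Delta}
\Delta_o=\sum_{I\subset J\setminus\{o\}}(-1)^{|I|}K[I;I],\qquad
\Delta_j=\sum_{I\subset J\setminus\{o,j\}}(-1)^{|I|}K[o,I;\,j,I]\quad(j\ne o).
\end{equation}
The sums run over finite sets, listed in the same order for rows and columns. We can now state the first main result.

\begin{theorem}\label{thm:main}
Consider the polling system of Section~\ref{MODEL} under the stability condition \eqref{stab}. The series \eqref{Delta} converge absolutely, $\Delta_o\ne0$, and
\begin{equation}\label{solution}
\pi_j=\Big(k-\frac{\lambda_0d}{1-\rho}\Big)\,\frac{\Delta_j}{\sum_{(\bx,y)\in J}(k-\nu_y)\,\Delta_{(\bx,y)}},\qquad j\in J .
\end{equation}
The stationary generating function is
\begin{equation}\label{Fsol}
F(\bs,z)=\sum_{j\in J}\pi_j\,R_j(\bs,z),\qquad|s_i|\le1,\quad r_0<|z|<1,
\end{equation}
with $R_j$ given by \eqref{R}.
\end{theorem}
\begin{proof}
For $|z|<1$ we have $F=\sum_{\bx,y}\pi_{(\bx,y)}\,w\,\bff^{\bx}\,V_y(\bff,z)$. By \eqref{small}, this series converges in $\cw$, and so does the right side of \eqref{FE}. Applying $(z^k-A_z)^{-1}$ to \eqref{FE} gives \eqref{Fsol}. Extracting the coefficients indexed by $J$, we get
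\begin{equation}\label{fixed}
\pi|_J=\pi|_J\,K .
\end{equation}
In particular, $\pi|_J\in\ell$ by Lemma~\ref{lem:rows}.

Let $H$ be the restriction of $K$ to $J\setminus\{o\}$, and $\kappa$ the corresponding restriction of the row $K(o,\cdot)$. By \eqref{fixed}, the vector $(\pi_j/\pi_o)_{j\ne o}$ solves $v=\kappa+vH$. Lemma~\ref{lem:rows} and Proposition~\ref{prop:unique} verify the hypotheses of Lemma~\ref{lem:det} in the Appendix, with weights $1+|\bx|$. Hence the series \eqref{Delta} converge absolutely, $\Delta_o\ne0$, and $\pi_j/\pi_o=\Delta_j/\Delta_o$.

It remains to normalize. Substituting $\bs=\bxi(z)$ in \eqref{FE} gives
\[
(z^k-\Lambda(z))\,F(\bxi(z),z)=\sum_{(\bx,y)\in J}\pi_{(\bx,y)}\,\bxi(z)^{\bx}\,c_y(\bxi(z),z).
\]
A service at $Q_0$, with the families founded during it, causes on average $\rho_0/(1-\hr)$ arrivals at $Q_0$. By Wald's identity, $V_y(\bxi(z),z)$ has derivative $y-\nu_y+\nu_y\rho_0/(1-\hr)$ at $z=1$. Therefore
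\[
\lim_{z\uparrow1}\frac{c_y(\bxi(z),z)}{z-1}=(k-\nu_y)\,\frac{1-\rho}{1-\hr}.
\]
Divide the previous identity by $z-1$ and let $z\uparrow1$. Dominated convergence and \eqref{drift} yield
\[
\sum_{(\bx,y)\in J}(k-\nu_y)\,\pi_{(\bx,y)}=k-\frac{\lambda_0d}{1-\rho}>0,
\]
which proves \eqref{solution}.
\end{proof}

The last assertion of Lemma~\ref{lem:det} gives the following error bound.

\begin{cor}\label{cor:trunc}
For all large $L$, the equations
\[
v^L_o=1,\qquad v^L_{j'}=\sum_{j\in J:\,|\bx|\le L}v^L_jK(j,j')\quad(j'\ne o)
\]
have a unique solution. It is determined by the finitely many equations with $|\bx'|\le L$, and
\[
\sum_{j\in J}(1+|\bx|)\,\big|v^L_j-\pi_j/\pi_o\big|=O(\theta^L).
\]
\end{cor}

\begin{rem}
No exponential moments are needed for this geometric rate. The series \eqref{Delta} converge even faster when grouped by $|I|$. Let $\varepsilon_j$ be the bound in Lemma~\ref{lem:rows}. For any $t\ge2$, the terms with $|I|=n$ contribute at most
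\[
Ct^{-n}\prod_j(1+t\varepsilon_j)\le Ct^{-n}\exp\big(C\log^{N+1}t\big).
\]
Taking $\log t$ to be a small multiple of $n^{1/N}$ gives the bound $C\exp(-n^{1+1/N}/C)$.
\end{rem}

\begin{rem}
The generating function at the end of a visit to $Q_0$ is
\[
z^{-k}\beta_0^kF+\sum_{(\bx,y)\in J}\pi_{(\bx,y)}\,\bs^{\bx}\big(V_y-z^{y-k}\beta_0^k\big).
\]
Those at the other polling and switching instants follow by alternately multiplying by $\sigma_i$ and substituting $h_{i+1}$ for $s_{i+1}$, as in \cite[Corollary 1]{BIKM}.
\end{rem}

\section{The gated/1-limited model}
\label{GATED}

Now let $N=k=1$, with $Q_1$ gated. This is the model of \cite{BBW}. Equation \eqref{FE} becomes \eqref{intro}, with
\[
f=\beta_1,\qquad w=\sigma_0(f,z)\,\sigma_1(s,z),\qquad a=w\,\beta_0(f,z),\qquad c=zw-a .
\]
We identify $J$ with $\zz_+$ and write $\psi(s)=F(s,0)$. Since
\[
|1-E(z)|=\Big|\frac{1-\Lambda(z)}{1-z}\Big|\le\Lambda'(1)<1,
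\]
the function $z-\Lambda(z)$ has no zeros in the open unit disc. We may thus take $r_0=\rho_1$, and $\theta=\tilde B_1(\lambda_0(1-r))$ for any $r\in(\rho_1,1)$. The integral \eqref{K} can be evaluated term by term, and Theorem~\ref{thm:main} takes the following form.

\begin{cor}\label{cor:gated}
In the gated/1-limited model,
\[
\psi(s)=\Big(1-\frac{\lambda_0d}{1-\rho}\Big)\,\frac{\sum_{x\ge0}\Delta_xs^x}{\sum_{x\ge0}\Delta_x}.
\]
Here the $\Delta_x$ are the series \eqref{Delta} for the matrix
\[
K(x,x')=\sum_{n\ge0}\,[s^{x'}z^n]\,\frac{t_{x,n}-\Lambda(z)\,t_{x,n-1}}{z-\Lambda(z)},
\]
where $t_{x,n}=a_n\,c(f^{(n)},z)\,(f^{(n+1)})^x$ and $t_{x,-1}=0$.
\end{cor}

We next give a second description of $\psi$, in terms of roots. Let
\[
m(z)=\frac{\partial f}{\partial s}(\xi(z),z)=-\lambda_1\tilde B_1'(\eta(z)),\qquad\Lambda_n(z)=\Lambda(z)\,m(z)^n .
\]
The function $\Lambda_n$ has non-negative Taylor coefficients, with $\Lambda_n(0)>0$ and $\Lambda_n(1)=\rho_1^n$. By Rouch\'e's theorem, for each $n\ge1$ the equation
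\begin{equation}\label{roots}
z=\Lambda(z)\,m(z)^n
\end{equation}
has exactly one root $z_n$ in the unit disc. It is simple and lies in $(0,\rho_1^n]$.

For $0\le i\le n$ define the holomorphic functions
\[
T_{n,i}(z)=[t^n]\ a(\xi(z)+t,z)\,\big(f(\xi(z)+t,z)-\xi(z)\big)^i,\qquad|z|<1 .
\]
If $g_i$ are the Taylor coefficients of $g$ at $\xi(z)$, then those of $A_zg$ are $\sum_{i\le n}T_{n,i}(z)g_i$. The diagonal entries are $T_{n,n}=\Lambda_n$. Define numbers $l_{n,i}$ by the finite recursion
\[
l_{n,n}=1,\qquad l_{n,i}=\frac{1}{z_n-\Lambda_i(z_n)}\sum_{p=i+1}^nl_{n,p}\,T_{p,i}(z_n),\quad i=n-1,\ldots,0 .
\]
The denominators are negative, since $0<m(z_n)<1$. By construction, $(l_{n,0},\ldots,l_{n,n})$ is a left eigenvector, with eigenvalue $z_n$, of the triangular matrix $(T_{p,i}(z_n))_{p,i\le n}$. The following is the second main result.

\begin{theorem}\label{thm:roots}
Let $g$ be holomorphic in the open unit disc. Then $g$ is a constant multiple of $\psi$ if and only if
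\begin{equation}\label{conditions}
\sum_{i=0}^n\frac{l_{n,i}}{i!}\,\frac{\partial^i}{\partial s^i}\Big[c(s,z_n)\,g\big(f(s,z_n)\big)\Big]_{s=\xi(z_n)}=0\qquad\text{for all }n\ge1 .
\end{equation}
\end{theorem}
\begin{proof}
For necessity, set $z=z_n$ in \eqref{intro} and combine the Taylor coefficients at $\xi(z_n)$ with the weights $l_{n,i}$. The left side gives zero.

For sufficiency, let $g=\sum_xv_xs^x$ satisfy \eqref{conditions}, and put $q=c\,g(f)=\sum_xv_xq_x$. By \eqref{small}, this series converges in $\cw$, locally uniformly in $|z|<1$. For $\rho_1<|z|<1$, let $U=\sum_xv_xR_x$, so that
\begin{equation}\label{Ueq}
zU-A_zU=q .
\end{equation}
We show that $U$ extends holomorphically to $|s|<1$, $|z|<1$.

Let $u_n(z)$ and $p_n(z)$ be the Taylor coefficients of $U(\cdot,z)$ and $q(\cdot,z)$ at $\xi(z)$. The $p_n$ are holomorphic in the unit disc, and \eqref{Ueq} gives
\begin{equation}\label{jets}
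(z-\Lambda_n(z))\,u_n(z)=p_n(z)+\sum_{i<n}T_{n,i}(z)\,u_i(z).
\end{equation}
As $z-\Lambda_0(z)$ has no zeros, $u_0$ extends to the disc. Suppose that $u_0,\ldots,u_{n-1}$ do. Combine the equations \eqref{jets} with indices $i<n$, evaluated at $z_n$, with the weights $l_{n,i}$. The eigenvector relation turns the result into
\[
\sum_{i<n}l_{n,i}\,p_i(z_n)=\sum_{i<n}T_{n,i}(z_n)\,u_i(z_n).
\]
By \eqref{conditions}, the left side equals $-p_n(z_n)$. So the right side of \eqref{jets} vanishes at $z_n$, and $u_n$ extends to the disc as well.

Fix $r\in(\rho_1,1)$ and put $\delta=1-\xi(r)>0$. Cauchy's estimate gives $|u_n(z)|\le C\delta^{-n}$ on $|z|=r$. By the maximum principle the same bound holds for $|z|\le r$. Hence
\[
U^*(s,z)=\sum_{n\ge0}u_n(z)\,(s-\xi(z))^n
\]
is holomorphic on $\Omega=\{|z|<r,\ |s-\xi(z)|<\delta\}$. It agrees with $U$ on the part of $\Omega$ where $|z|>\rho_1$.

By \eqref{couple}, there is an $n$ such that $|f^{(n)}(s,z)-\xi(z)|<\delta$ on the closed unit bidisc. Iterating \eqref{Ueq} gives
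\[
z^nU=\sum_{i<n}z^{n-1-i}A^iq+a_n\,U^*(f^{(n)},z),
\]
and the right side is holomorphic for $|s|<1$, $|z|<r$. Thus $U$ extends to this set, apart from a pole of order at most $n$ along $z=0$. By the identity theorem, the extension agrees with $U^*$ on the connected set $\Omega\setminus\{z=0\}$. The coefficients of $z^{-1},\ldots,z^{-n}$ therefore vanish for $s$ near $\xi(0)$, and hence for all $s$. This proves that $U$ extends as claimed.

Now set $z=0$ in \eqref{Ueq}. Since $c(s,0)=-a(s,0)<0$ for $0\le s<1$, we get $U(f(s,0),0)=g(f(s,0))$ for these $s$. The function $f(\cdot,0)$ is strictly increasing, so $U(\cdot,0)=g$. This means that $v=vK$, and Lemma~\ref{lem:rows} then gives $v\in\ell$. By \eqref{fixed}, Proposition~\ref{prop:unique} applies to $v-(v_0/\pi_o)\,\pi|_J$, which is thus zero.
\end{proof}

\begin{rem}
The $n$th condition relates $\psi,\psi',\ldots,\psi^{(n)}$ at the single point $\xi(z_n)$. Once $z_n$ and $\xi(z_n)$ are known, its coefficients are finite expressions. For instance, the first condition is
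\[
\frac{\psi'(\xi(z_1))}{\psi(\xi(z_1))}=\frac1{m(z_1)}\left(\frac{\partial_sa}{\Lambda(z_1)-z_1}-\frac{\partial_sc}{c}\right),
\]
with $a$, $c$ and their derivatives evaluated at $(\xi(z_1),z_1)$. If $Q_1$ were exhaustive, $f$ would not depend on $s$, and $m$ would vanish. The infinite sequence of positive roots is thus what separates the gated model from the exhaustive one.
\end{rem}

\section{Waiting times}
\label{WAIT}

We stay with the gated/1-limited model. Assume that customers are served in order of arrival within each queue, and that all service and switch-over times have finite second moments. Let $W_i$ be the stationary waiting time at $Q_i$. Let $\tau$ be the stationary time between successive polling instants of $Q_1$, whose mean is $\bar\tau=d/(1-\rho)$. Put
\[
\alpha=\lambda_0\ee B_0^2+\lambda_1\ee B_1^2,\qquad S=S_0+S_1 .
\]

We use two known facts. The first is $\ee W_1=(1+\rho_1)\,\ee\tau^2/(2\bar\tau)$, valid for a gated queue \cite{Takagi}. The second is the pseudo-conservation law of Boxma and Groenendijk \cite{BG87}, which here reads
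\begin{equation}\label{PCL}
\rho_1\ee W_1+\rho_0(1-\lambda_0\bar\tau)\,\ee W_0=\frac{\rho\alpha}{2(1-\rho)}+\frac{\rho\,\ee S^2}{2d}+\frac{\bar\tau}{2}\big(\rho^2+\rho_0^2+\rho_1^2\big).
\end{equation}
This is one equation for two unknowns. Corollary~\ref{cor:gated} supplies the other.

\begin{cor}\label{cor:wait}
With $\psi$ as in Corollary~\ref{cor:gated},
\[
\ee W_1=\frac{1}{1-\rho_1}\left[\frac{\alpha}{2}+\frac{\ee S^2}{2\bar\tau}+\rho_1(d+b_0)+\rho_0d_0+\frac{b_0}{\bar\tau}\Big(d_1-\frac{\psi'(1)}{\lambda_1}\Big)\right],
\]
and $\ee W_0$ follows from \eqref{PCL}.
\end{cor}
\begin{proof}
Write $\tau=\tau'+\iota B_0+S_0$. Here $\tau'$ is the visit time at $Q_1$ plus $S_1$, and $\iota$ indicates that $Q_0$ is then found non-empty. We have $\ee\iota=1-\psi(1)=\lambda_0\bar\tau$. The visit serves the arrivals of the preceding cycle, so
\[
\ee\tau'=\rho_1\bar\tau+d_1,\qquad
\ee\tau'^2=\rho_1^2\,\ee\tau^2+\lambda_1\bar\tau\,\ee B_1^2+2\rho_1\bar\tau d_1+\ee S_1^2 .
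\]
The same recursion, started from an empty system and with $\iota$ bounded by $1$, has bounded second moments because $\rho_1<1$. Hence $\ee\tau^2<\infty$.

The customers in $Q_1$ at a polling instant of $Q_0$ are those who arrived during $\tau'$. These arrivals influence neither $\tau'$ nor $\iota$. Therefore $\psi'(1)=\lambda_1\ee[\tau'(1-\iota)]$. Expanding the square of $\tau$ now gives
\[
(1-\rho_1^2)\,\ee\tau^2=\alpha\bar\tau+\ee S^2+2\bar\tau(\rho_1d+\rho_0d_0)+2b_0\Big(\rho_1\bar\tau+d_1-\frac{\psi'(1)}{\lambda_1}\Big),
\]
and the formula for $\ee W_1$ follows.
\end{proof}

The norm in Corollary~\ref{cor:trunc} controls $\psi'(1)$. Truncation at $L$ thus yields both mean waiting times with error $O(\theta^L)$.

\section{Discussion and concluding remarks}
\label{DISC}

We have shown that a polling system remains amenable to exact analysis when one limited queue is added to a set of gated and exhaustive queues. The infinite product of the branching case is replaced by a ratio of infinite determinants, whose entries are built from the same iterates. In particular, this settles the gated/1-limited problem of \cite{BBW}.

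The argument needs the level to be one-dimensional, so it does not cover two or more limited queues. For two limited queues together with branching-type ones, it would be natural to combine Proposition~\ref{prop:res} with the boundary value method of \cite{CohenBoxma}. Another open direction is to feed $Q_1,\ldots,Q_N$ by L\'evy processes, as in \cite{BIKM}. The iterates of the branching mechanism are still available there, but $K$ would have to be replaced by an integral operator. We have not carried out either extension.

\appendix
\section{}

The following lemma belongs to the classical theory of infinite determinants \cite{Koch}. We include a proof of the form we need.

\begin{lem}\label{lem:det}
Let $\cj$ be countable, let $\omega_j\ge1$, and let $\ell_\omega$ be the space of row vectors with finite norm $\sum_j\omega_j|v_j|$. Let $\kappa\in\ell_\omega$. Let $H$ be a matrix on $\cj\times\cj$ whose rows have norms $\varepsilon_j$ with $\sum_j\varepsilon_j<\infty$. Suppose that $v=vH$ has no non-zero solution in $\ell_\omega$. Regard $\kappa$ as an extra row of $H$ with index $o$, and put
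\[
D=\sum_{I\subset\cj}(-1)^{|I|}H[I;I],\qquad D_j=\sum_{I\subset\cj\setminus\{j\}}(-1)^{|I|}H[o,I;\,j,I].
\]
Then these series converge absolutely, $D\ne0$, and the unique solution of $v=\kappa+vH$ in $\ell_\omega$ is $v_j=D_j/D$.

Furthermore, let $\cj_L$ be finite sets increasing to $\cj$, and let $H_L$ be $H$ with the rows outside $\cj_L$ replaced by zero. For large $L$, the equation $v^L=\kappa+v^LH_L$ has a unique solution, and its distance to $v$ is $O(\sup_{j\notin\cj_L}\varepsilon_j/\omega_j)$.
\end{lem}
\begin{proof}
The operator norm of $H-H_L$ on $\ell_\omega$ is $\sup_{j\notin\cj_L}\varepsilon_j/\omega_j$, which tends to $0$. So $H$ is compact, and $I-H$ is invertible by the Fredholm alternative. For large $L$, the inverses $(I-H_L)^{-1}$ therefore exist and are uniformly bounded. This gives the last assertion.

A determinant is at most the product of the $\ell^1$ norms of its rows in absolute value. Hence both series converge absolutely, being dominated by a multiple of $\prod_j(1+\varepsilon_j)$. Let $D^L$ and $D^L_j$ be their partial sums over $I\subset\cj_L$. By multilinearity, $D^L$ is the determinant of $I-H$ restricted to $\cj_L$, and $D^L_j$ is that determinant with row $j$ replaced by $\kappa$. For large $L$ we thus have $D^L\ne0$, and Cramer's rule gives $v^L_j=D^L_j/D^L$ for $j\in\cj_L$.

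It remains to show that $D\ne0$. For $L'>L$, write $I-H_{L'}=(I-Z)(I-H_L)$ with $Z=(H_{L'}-H_L)(I-H_L)^{-1}$. The rows of $Z$ vanish outside $\cj_{L'}\setminus\cj_L$, and row $j$ has norm at most $C\varepsilon_j$. Both factors are block triangular with respect to $\cj_{L'}$ and its complement, so the determinants of their $\cj_{L'}$-blocks multiply. Hence
\[
|D^{L'}/D^L-1|\le\prod_{j\notin\cj_L}(1+C\varepsilon_j)-1\le\tfrac12
\]
for $L$ large and all $L'>L$. Letting $L'\to\infty$ completes the proof.
\end{proof}

\end{document}
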